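# Hitting Induced Subgraphs: The Trivial Ratio Is Almost Optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a fixed graph $H$ on $h$ vertices, the $H$-free vertex deletion problem asks for a smallest vertex set that meets every induced copy of $H$. It has a trivial approximation algorithm of ratio $h$, which was known to be optimal when $H$ or its complement is 2-connected. We determine the best possible ratio up to an additive one for all graphs $H$ except six on at most seven vertices: no ratio below $h-1$ can be achieved, assuming the unique games conjecture and $\mathrm{NP}\not\subseteq\mathrm{BPP}$. For the six exceptions we obtain $h-2$. Moreover, the ratio $h$ is optimal for almost all the graphs that fail the 2-connectivity condition. Our reductions plant copies of $H$ in a dense background, chosen so that no unintended copy arises.

## 1 Introduction

A graph is *$H$-free* if none of its induced subgraphs is isomorphic to $H$. The *$H$-free vertex deletion* problem asks for the fewest vertices whose removal makes a given graph $H$-free. It is vertex cover when $H$ is an edge, cluster vertex deletion when $H$ is the three-vertex path $P_3$, and cograph vertex deletion when $H$ is $P_4$. Throughout the paper, $H$ is fixed and $h$ is its number of vertices.

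Lewis and Yannakakis [12] proved that all these problems are NP-hard for $h\ge2$, and Lund and Yannakakis [13] proved them APX-hard. On the other hand, the union of a maximal family of disjoint copies of $H$ is a solution of size at most $h$ times the optimum. This ratio can sometimes be beaten. For $P_3$, Aprile et al. [2] achieved ratio 2, which matches the lower bound inherited from vertex cover [7, 10]. It is thus natural to ask how much can be gained for a general graph $H$.

In the variant where the copies of $H$ need not be induced, the gain can be enormous: stars [8] and paths [11] admit ratio $O(\log h)$. Guruswami and Lee [8] showed that little can be gained when $H$ is 2-connected. Brüstle et al. [4] set out to classify the graphs for which the trivial ratio can be improved. For the induced problem, they proved that $h$ is optimal under the unique games conjecture (UGC) [9] if $H$ or its complement is 2-connected. This leaves out $2^{\Theta(h^2)}$ graphs on $h$ vertices, among them all threshold graphs whose construction ends with an isolated vertex followed by a universal vertex. To our knowledge, no general bound growing with $h$ has been published for these graphs.

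We say that $H$ is *$\rho$-hard* if, assuming the UGC and $\mathrm{NP}\not\subseteq\mathrm{BPP}$, there is no $\varepsilon>0$ for which unweighted $H$-free vertex deletion has a polynomial-time approximation algorithm of ratio $\rho-\varepsilon$. Let $T_m$ be the graph obtained from a clique on $m$ vertices by attaching a pendant vertex to each of two distinct vertices. Thus $T_2$ is $P_4$ and $T_3$ is the bull, and both are self-complementary. Our main result determines the approximability of every $H$ on at least eight vertices up to an additive one.

**Theorem 1.1.** *Every graph $H$ on $h\ge4$ vertices is $(h-1)$-hard, with the possible exception of the six graphs $T_2,T_3,T_4,T_5,\overline{T_4},\overline{T_5}$. These six are $(h-2)$-hard.*

The bound $h-1$ also holds for $h\le3$ by the results cited above, and it is exact for $P_3$. One might expect the condition of Brüstle et al. to be necessary for $h$-hardness. This is far from true. Let $\mathcal N_h$ be the set of graphs $H$ on $\{1,\dots,h\}$ such that neither $H$ nor $\overline H$ is 2-connected.

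**Theorem 1.2.** *All but a $2^{-\Omega(h)}$ fraction of the graphs in $\mathcal N_h$ are $h$-hard. So is $T_{h-2}$ for every $h\ge8$.*

We reduce from hypergraph vertex cover. As in [4, 8], we make the hypergraph sparse by random sampling and put a copy of $H$ on each hyperedge. The difficulty is that pieces of different copies may combine into an unintended one, which 2-connectivity would forbid. If $H$ or $\overline H$ is one vertex away from being 2-connected, then a routine extension of their reduction gives the bound $h-1$. The remaining graphs all have the same shape, with two pendant vertices, and they need new constructions.

The new ingredient is to make the input graph dense outside the planted copies, so that a wrong candidate for a pendant vertex has too many neighbors. We do this in two ways. In the first, one vertex of each planted copy is made adjacent to almost all the other vertices, which costs one in the ratio. In the second, we plant the copies in a graph that has a partition into modules with a triangle-free quotient. This costs nothing and gives Theorem 1.2.

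Two remarks are in order. First, we do not obtain a complete classification. For the other graphs in $\mathcal N_h$, such as the stars, we do not locate the optimal ratio within the interval given by Theorem 1.1. Second, a proof of the UGC has recently been announced [14], but we keep it as a hypothesis. Without it, our reductions can start from the theorem of Dinur et al. [5], and every bound drops by one.

## 2 Preliminaries

All graphs are finite and simple, and $\overline G$ is the complement of $G$. A *copy* of $H$ is an induced subgraph isomorphic to $H$. A vertex is *universal* if it is adjacent to all other vertices, and it is *complete* to a set if it is adjacent to all vertices of the set. A graph is a *join* if its complement is disconnected. Since $G$ is $H$-free if and only if $\overline G$ is $\overline H$-free, $H$ is $\rho$-hard if and only if $\overline H$ is.

A 2-connected graph has at least three vertices. It remains 2-connected if we add a vertex with two neighbors in it, or a path between two of its vertices. The following facts are elementary.

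**Proposition 2.1.** *Let $G$ be a graph on at least three vertices that is not 2-connected.*

1. *There is a vertex $z$ such that $G-z$ is disconnected.*
2. *If $G$ is a join, then it has a universal vertex $u$ such that $G-u$ is disconnected.*

For a possibly empty graph $R$, we define $B(R)$ as follows. Add to $R$ two adjacent vertices $u_1,u_2$ that are complete to $R$, called the *bases*. Then add two vertices $v_1,v_2$, called the *horns*, where $v_i$ is adjacent only to $u_i$. Note that $T_m=B(K_{m-2})$ and that $\overline{B(R)}$ is isomorphic to $B(\overline R)$. The next lemma is close to the characterization by Akiyama and Harary [1] of the graphs that have connectivity one together with their complements.

**Lemma 2.2.** *Let $H\in\mathcal N_h$ with $h\ge4$.*

1. *One of $H$ and $\overline H$ has a vertex of degree at most one whose deletion leaves a join.*
2. *If there is no vertex $z$ for which $H-z$ or $\overline H-z$ is 2-connected, then $H$ is isomorphic to $B(R)$ for some $R$.*

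*Proof.* (1) By Proposition 2.1(1) applied to $\overline H$, there is a vertex $v$ such that $H-v$ is a join. If $H-v$ is 2-connected, then $v$ has degree at most one and we are done. Otherwise $H-v$ has a universal vertex $u$ such that $F=H-\{u,v\}$ is disconnected. If $H-u$ were connected, then $v$ would have neighbors in two components of $F$, and deleting any single vertex of $H$ would leave a connected graph. This contradicts Proposition 2.1(1). Hence $\overline H-u$ is a join, and $u$ has degree at most one in $\overline H$.

(2) If $h=4$, then neither $H$ nor $\overline H$ contains a triangle or a four-cycle, so $H$ is $P_4$. Let $h\ge5$. By (1) and complementation, we may assume that $v$ has degree at most one in $H$ and that $H-v$ is a join. Since $H-v$ is not 2-connected, it has a universal vertex $u$ such that $F=H-\{u,v\}$ is disconnected.

In $\overline H$, the vertex $v$ has at least $h-3\ge2$ neighbors in $F$. As $\overline H-u$ is not 2-connected, neither is $\overline F$. But $\overline F$ is a join, so it has a universal vertex $c$, which is isolated in $F$.

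If $v$ had no neighbor in $F-c$, then in $\overline H$ both $c$ and $v$ would be complete to $F-c$, and $\overline H-u$ would be 2-connected. So the only neighbor of $v$ is a vertex $p$ of $F-c$. Let $R=F-\{c,p\}$, which is nonempty. In $\overline H$, the set $V(R)\cup\{c,v\}$ induces a 2-connected graph and $p$ is adjacent to $c$, so $p$ has no neighbor in $R$. Thus $p$ is complete to $R$ in $H$, and $H$ is $B(R)$ with bases $u,p$ and horns $c,v$. ∎

A hyperedge of a $k$-uniform hypergraph $\mathcal S$ is an ordered tuple of $k$ distinct vertices, which we also regard as a set. We write $\tau(\mathcal S)$ for the minimum number of vertices that meet all hyperedges. A pair of vertices is *covered* if some hyperedge contains it. We say that $\mathcal S$ has *girth greater than $g$* if its vertex–hyperedge incidence graph has no cycle of length at most $2g$.

**Proposition 2.3.** *Let $\mathcal S$ have girth greater than $g\ge3$. Then two distinct hyperedges share at most one vertex. If $C$ is a 2-connected graph on at most $g$ vertices of $\mathcal S$ and all its edges are covered, then $V(C)$ lies in one hyperedge.*

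*Proof.* The first assertion is immediate. Label each edge of $C$ with the unique hyperedge containing it. Suppose that a cycle of $C$ has two different labels. Merging consecutive edges of the cycle with equal labels gives a closed non-backtracking walk of length at most $2g$ in the incidence graph, which is impossible. Since any two edges of $C$ lie on a common cycle, all labels are equal. ∎

Our starting point is the following theorem of Khot and Regev [10]; see also [3, 4] for this unweighted form.

**Theorem 2.4.** *Assume the UGC. For every $k\ge2$ and $\eta>0$, it is NP-hard to distinguish the following two cases for a $k$-uniform hypergraph on $n$ vertices.*

- *Yes: some set of at most $(1/k+\eta)n$ vertices meets all hyperedges.*
- *No: every set of at least $\eta n$ vertices contains a hyperedge.*

## 3 The reduction

We first strengthen Theorem 2.4 in two respects. The hypergraph is to have large girth, for which we use the sampling of Guruswami and Lee [8] and then delete short cycles. In addition, it is to be laid out along a triangle-free graph, a property needed only in Section 4.

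Fix a partition of $\{1,\dots,k\}$ into sets $I_1$ and $I_2$. A *layout* of $\mathcal S$ consists of a triangle-free graph $Q$ and a map $\pi:V(\mathcal S)\to V(Q)$ with the following property. For every hyperedge $(z_1,\dots,z_k)$, there is an edge $x_1x_2$ of $Q$ such that $\pi(z_i)=x_j$ whenever $i\in I_j$.

**Lemma 3.1.** *Fix $k\ge2$, $g\ge3$, $0<\varepsilon<1$, and the partition $(I_1,I_2)$. For some $\eta>0$, a randomized polynomial-time algorithm turns an instance of Theorem 2.4 into a $k$-uniform hypergraph $\mathcal S$ of girth greater than $g$, together with a layout, such that:*

1. *in the yes case, $\tau(\mathcal S)\le(1/k+\varepsilon)|V(\mathcal S)|$;*
2. *in the no case, $\tau(\mathcal S)\ge(1-\varepsilon)|V(\mathcal S)|$ with probability at least $4/5$.*

*Proof.* Let $\delta=\varepsilon/2$. By Erdős [6], there is a triangle-free graph $Q$ in which every independent set has fewer than $\delta|V(Q)|/2$ vertices. Fix such a graph, order the two ends of each of its edges, and let $\eta=\delta/(2|E(Q)|)$.

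Let $U$ be the vertex set of the given hypergraph. A *template* consists of an edge of $Q$ and a hyperedge of the given hypergraph. With $t$ denoting the number of templates, set
$$D=\lceil16k/\delta^k\rceil\qquad\text{and}\qquad N=10g\,(tDk^2)^g.$$
The construction is described in Figure 1, and it runs in polynomial time.

> 1. Let $V(\mathcal S)=V(Q)\times U\times\{1,\dots,N\}$, and let $\pi$ be the first coordinate. Call $\{x\}\times\{a\}\times\{1,\dots,N\}$ the *cloud* of $(x,a)$.
> 2. For each template $(x_1x_2,(a_1,\dots,a_k))$, independently sample $DN$ tuples $(z_1,\dots,z_k)$. For $i\in I_j$, the vertex $z_i$ is chosen uniformly and independently from the cloud of $(x_j,a_i)$.
> 3. For each cycle of length at most $2g$ in the incidence graph of the samples, discard one sample on it.
> 4. Return the remaining samples as the hyperedges of $\mathcal S$.
>
> **Figure 1.** Construction of the hypergraph $\mathcal S$.

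The girth and the layout are clear from the construction. If $Y\subseteq U$ meets all hyperedges of the given hypergraph, then $V(Q)\times Y\times\{1,\dots,N\}$ meets all hyperedges of $\mathcal S$. This proves (1).

For (2), we begin with two probability estimates. A cycle of length $2\ell$ in step 3 is specified by a sequence of $\ell$ distinct samples and two distinct positions in each. It requires $\ell$ independent coincidences, each of probability at most $1/N$. The expected number of such cycles is therefore at most
$$\sum_{\ell=2}^g(tDN)^\ell k^{2\ell}N^{-\ell}\le N/10.$$
With probability at least $9/10$, step 3 discards at most $N$ samples.

Next, fix a template and a subset of at least $\delta N$ vertices in each of its $k$ clouds. The expected number of its samples that fall inside these subsets is at least $16kN$. By the Chernoff bound, fewer than $8kN$ do so with probability at most $e^{-2kN}$. There are at most $t2^{kN}$ choices, and $t2^{kN}e^{-2kN}\le1/10$. Hence, with probability at least $4/5$, every such choice of subsets contains a hyperedge of $\mathcal S$. We assume that this happens.

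Let $X$ contain at least an $\varepsilon$ fraction of $V(\mathcal S)$. Call a cloud *heavy* if it has at least $\delta N$ vertices in $X$. At least a $\delta$ fraction of the clouds are heavy. Thus, for at least $\delta|U|/2$ vertices $a\in U$, the set of those $x$ for which the cloud of $(x,a)$ is heavy has size at least $\delta|V(Q)|/2$. Each such set contains both ends of an edge of $Q$, so one edge $x_1x_2$ serves at least $\eta|U|$ vertices $a$. In the no case, these vertices contain a hyperedge. All clouds of the resulting template are heavy, so $X$ contains a hyperedge of $\mathcal S$. This proves (2). ∎

From now on, $\mathcal S$ is a $k$-uniform hypergraph of girth greater than $h$ with a layout, where $h\ge4$. The partition $(I_1,I_2)$ is arbitrary in this section. A graph $G$ *encodes* $\mathcal S$ if $V(\mathcal S)\subseteq V(G)$ and the following hold.

- (E1) Each hyperedge $e$, together with a possibly empty set of vertices outside $V(\mathcal S)$, induces a copy of $H$. These sets are disjoint for different hyperedges.
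- (E2) Every copy of $H$ in $G$ contains a hyperedge.

We call the vertices of $\mathcal S$ *ordinary* and the added vertices *private*.

**Proposition 3.2.** *If, for some fixed partition $(I_1,I_2)$, a graph encoding $\mathcal S$ can always be constructed in polynomial time, then $H$ is $k$-hard.*

*Proof.* By (E2), every set that meets all hyperedges is a solution for $G$. Conversely, take a solution for $G$ and replace each private vertex in it by a vertex of its hyperedge. By (E1), the result meets all hyperedges. The optimum for $G$ is therefore $\tau(\mathcal S)$. The gap in Lemma 3.1 is $(1-\varepsilon)/(1/k+\varepsilon)$, which tends to $k$ as $\varepsilon\to0$. ∎

To *plant* a graph $C$ on the hyperedges, we order its $k$ vertices and let every hyperedge induce $C$ in that order. This is consistent because no pair lies in two hyperedges. The first application is the routine one, and for $C=H$ it is the theorem of [4].

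**Lemma 3.3.** *Let $C$ be a 2-connected induced subgraph of $H$ on $k$ vertices. If all vertices outside $C$ have degree at most one in $H$, then $H$ is $k$-hard. Moreover, $P_4$ is 2-hard.*

*Proof.* Plant $C$, and complete each planted copy to a copy of $H$ with new private vertices. Add no other edges. Private vertices have degree at most one, so every copy of $C$ consists of ordinary vertices and all its edges are covered. By Proposition 2.3, its vertex set is a hyperedge, which gives (E2). For $P_4$, let $C$ be the middle edge. The middle vertices of any copy of $P_4$ are ordinary and adjacent, so they form a hyperedge. ∎

For $B(R)$, this lemma gives only $h-2$. Planting the horns as well does not help by itself, because a base has neighbors in other hyperedges, and these can replace its horn. We exclude them by making a vertex of $R$ private and adjacent to all of them.

**Lemma 3.4.** *If $R$ is connected and not complete, then $H=B(R)$ is $(h-1)$-hard.*

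*Proof.* Among the vertices of $R$ that are not universal in $R$, choose a vertex $r$ of maximum degree $d$ in $R$. Let $W$ be the set of the other vertices of $R$ that are not adjacent to $r$. Then $|W|=|V(R)|-1-d\ge1$.

Let $k=h-1$. Plant $H-r$, and add no other edges between ordinary vertices. For a hyperedge $e$, let $Z_e\subseteq e$ consist of the vertices that correspond to $W$ and to the two horns. Add a private vertex $r_e$ adjacent to *all* ordinary vertices except those in $Z_e$. The private vertices are pairwise nonadjacent. Condition (E1) holds by construction.

Let $R^+$ be $R$ with a universal vertex added. We claim that no copy of $R^+$ consists of ordinary vertices. Such a copy is 2-connected, so it lies in one hyperedge and avoids its horns. It has $|V(R)|+1$ vertices, so it is the planted copy of $H-\{r,v_1,v_2\}$. But that graph has $|W|$ more edges than $R^+$, a contradiction.

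Now consider a copy $H'$ of $H$, with bases $u_1',u_2'$, horns $v_1',v_2'$, and remaining part $R'$. If a base were private, then the other base and $R'$ would form an ordinary copy of $R^+$. Hence both bases are ordinary, and, again by the claim, $R'$ contains a private vertex $r_e$.

*Case 1: both horns are ordinary.* They are not adjacent to $r_e$, so both lie in $e$. The same argument applies to every private vertex of $R'$. Only one hyperedge contains both horns, so $r_e$ is the only private vertex of $H'$. Adding the covered pair $v_1'v_2'$ to $H'-r_e$ gives a 2-connected graph whose edges are all covered. By Proposition 2.3, its $h-1$ vertices form a hyperedge, as required.

*Case 2: a horn is private, say $v_1'=r_f$.* We derive a contradiction. Let $R_0$ and $R_1$ be the sets of ordinary and of private vertices of $R'$, respectively. Since $R'$ has an edge, there is a vertex $z\in R_0$. The vertices of $R_0\cup\{u_2'\}$ are not adjacent to $r_f$, so they lie in $Z_f$.

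Suppose that $v_2'$ is also private, say $v_2'=r_{f'}$. Then $u_1',z\in f'$. The ordinary triangle $u_1'u_2'z$ lies in one hyperedge, which shares two vertices with each of $f$ and $f'$. This gives $f=f'$, which is impossible. So $v_2'$ is ordinary, and it lies in $f$. Any $r_{e'}\in R_1$ is nonadjacent to $v_2'$, so $e'\cap f=\{v_2'\}$. It follows that every vertex of $R_1$ is complete to $R_0$.

The planted horns have no neighbors in $Z_f$, whereas $u_2'$ is complete to the nonempty set $R_0$. Hence $R_0\cup\{u_2'\}$ lies in the planted copy of $W$. In particular, $W$ spans an edge, and
$$|R_1|\ge|V(R)|-(|W|-1)=d+2.$$
Every vertex of $R_0$ thus has degree greater than $d$ in $R'$, and is universal in $R'$ by the choice of $r$. Since $R_1$ is independent, the non-universal vertices of $R$ form an independent set. But no vertex of $W$ is universal in $R$, and $W$ spans an edge. This contradiction proves (E2). ∎

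## 4 A dense background

The construction of Lemma 3.4 fails when $R$ is complete or edgeless, and its private vertices prevent it from reaching the ratio $h$. We now dispense with private vertices and use the layout instead.

Let $k=h$, and let $(I_1,I_2)$ be a partition of $V(H)=\{1,\dots,h\}$ into two nonempty sets. It divides every hyperedge into two *sides*. In the *background graph* on $V(\mathcal S)$, two vertices are adjacent if and only if their images under $\pi$ are adjacent in $Q$. The sets $\pi^{-1}(x)$ are thus independent modules of the background graph, and the quotient graph is $Q$.

We obtain $G$ by planting $H$ on the hyperedges and keeping the background adjacency on all pairs that are not covered. A pair is *altered* if its adjacency in $G$ differs from that in the background graph. Every altered pair is covered. Condition (E1) holds, so only (E2) needs to be checked.

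**Proposition 4.1.** *The graph $G$ has the following properties.*

1. *Adjacent vertices have equal or adjacent images in $Q$.*
2. *A vertex outside a hyperedge $e$ forms an altered pair with at most one vertex of $e$.*
3. *If $x_1x_2$ is an edge of $Q$ and $z$ has a neighbor in $\pi^{-1}(\{x_1,x_2\})$, then $\pi(z)$ is adjacent to exactly one of $x_1$ and $x_2$.*

*Proof.* Every hyperedge is mapped onto an edge of $Q$, which gives (1). Two altered pairs from a vertex $z$ to $e$ would be part of a triangle of covered pairs, so $z\in e$ by Proposition 2.3. This gives (2). In (3), property (1) shows that $\pi(z)$ is equal or adjacent to $x_1$ or $x_2$. In either case it is adjacent to at least one of them, and it is not adjacent to both because $Q$ is triangle-free. ∎

**Lemma 4.2.** *For $m\ge6$, the graph $H=T_m$ is $h$-hard.*

*Proof.* Split the clique of $H$ into parts of sizes $\lceil m/2\rceil$ and $\lfloor m/2\rfloor$, each containing one base. Let $I_1$ and $I_2$ be these parts, each together with the horn attached to its base.

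Let $H'$ be a copy of $H$ in $G$, and let $K$ be its clique on $m$ vertices. All edges within a module are altered. Therefore, a clique of size at least three in a module lies on one side of one hyperedge, avoids the horn, and has size at most $\lceil m/2\rceil$. Since $Q$ is triangle-free, $K$ meets exactly two modules, say $\pi^{-1}(x_1)$ and $\pi^{-1}(x_2)$, where $x_1x_2\in E(Q)$. Its two parts $K_1$ and $K_2$ have at least $\lfloor m/2\rfloor\ge3$ vertices each. Let $e_i$ be the hyperedge containing $K_i$.

Let $z$ be a horn of $H'$. By Proposition 4.1(3), $\pi(z)$ is adjacent to $x_i$ for some $i$. The vertex $z$ has at least two non-neighbors in $K_i$, and these pairs are altered. By Proposition 4.1(2), $z$ lies in $e_i$, necessarily on the side opposite to $K_i$. The only vertex on that side that is not complete to $K_i$ is its horn $z_i$, which has no neighbor in $K_i$. Hence the two horns of $H'$ are $z_1$ and $z_2$.

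The neighbor $q_2$ of $z_1$ in $K$ must lie in $K_2$. The image $\pi(z_1)$ is adjacent to $x_1$, and it is equal or adjacent to $x_2$, so it equals $x_2$. The edge $z_1q_2$ is thus altered. By symmetry, so is the edge from $z_2$ to its neighbor $q_1\in K_1$.

Take the complete graphs on $K_1\cup\{z_1\}$ and $K_2\cup\{z_2\}$, and connect them by the disjoint edges $z_1q_2$ and $z_2q_1$. The result is a 2-connected graph on $V(H')$ whose edges are all covered. By Proposition 2.3, $V(H')$ is a hyperedge. ∎

We can now prove the main theorem.

*Proof of Theorem 1.1.* Suppose that $H$ or $\overline H$ has a 2-connected induced subgraph on at least $h-1$ vertices, and take a largest one. A vertex outside it, if there is one, has degree at most one, so Lemma 3.3 applies.

Otherwise $H=B(R)$ by Lemma 2.2(2). By complementation, we may assume that $R$ is empty or connected. If $R$ is not complete, then we use Lemma 3.4. If $R$ is complete, then $H=T_{h-2}$, and Lemma 4.2 applies when $h\ge8$. This leaves $T_2,\dots,T_5$ and their complements, which are $(h-2)$-hard by Lemma 3.3. ∎

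The same background works for typical graphs in $\mathcal N_h$. For a partition $(X,Y)$ of the vertices of a graph $A$, where a part may be empty, the *switch* of $A$ is obtained by exchanging edges and non-edges between $X$ and $Y$ [15]. We call a graph $A$ on $n\ge30$ vertices *robust* if:

- all its degrees are between $n/3$ and $2n/3$; and
- every switch of $A$ has a 2-connected subgraph on at least $n-1$ vertices.

**Lemma 4.3.** *Let $H$ have distinct vertices $b$ and $v$ such that $A=H-\{b,v\}$ is robust, $b$ is complete to $A$, and $v$ has degree one. Then $H$ is $h$-hard.*

*Proof.* Let $I_2$ consist of any five vertices, and let $n=h-2$. Consider a copy $H'$ of $H$ in $G$, with corresponding parts $A'$, $b'$, and $v'$. Let $X$ be the set of vertices of $A'$ in the module of $b'$, and let $Y=V(A')\setminus X$.

The images of the vertices of $Y$ are all adjacent to $\pi(b')$, so no two of these images are adjacent. The background graph on $V(A')$ is therefore complete bipartite with parts $X$ and $Y$. Consequently, the altered pairs within $V(A')$ are exactly the edges of a switch of $A'$. By robustness and Proposition 2.3, some hyperedge $e$ contains at least $n-1$ vertices of $A'$.

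Let $C=V(H')\cap e$, and let $C_1$ and $C_2$ be its parts on the two sides of $e$, with $|C_2|\le5$. By Proposition 4.1(2) and (3), we have the following.

$(*)$ If a vertex outside $e$ has a neighbor in $C$, then its number of neighbors in $C$ differs by at most one from $|C_1|$ or from $|C_2|$.

A vertex of $A'$ outside $e$ would have between $n/3$ and $2n/3+2$ neighbors in $C$. This contradicts $(*)$, because $|C_2|+1\le6<n/3$ and $|C_1|-1\ge n-7>2n/3+2$. So $e$ contains $V(A')$, and $C$ misses at most two vertices of $e$. In particular, $|C_1|,|C_2|\ge3$.

If $b'$ were outside $e$, then it would have at least $|C|-1\ge\max\{|C_1|,|C_2|\}+2$ neighbors in $C$, again contradicting $(*)$. So $b'\in e$, and $|C_1|,|C_2|\ge4$. Finally, $v'$ has exactly one neighbor in $C$, so $v'\in e$ by $(*)$. Thus $V(H')=e$. ∎

**Proposition 4.4.** *A uniformly random graph on $n$ vertices is robust with probability $1-2^{-\Omega(n)}$.*

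*Proof.* The degree condition follows from the Chernoff bound. Call a graph on $n$ vertices *fragile* if it has disjoint vertex sets $S,T$ with no edges between them, where $|S|,|T|\ge2$ and $|S|+|T|\ge n-2$. We may shrink the larger set so that the sizes sum to $n-2$. A random graph is then seen to be fragile with probability at most
$$\sum_{s=2}^{\lfloor n/2\rfloor-1}n^2\binom ns2^{-s(n-2-s)}=O(n^44^{-n}).\tag{1}$$
There are at most $2^n$ partitions, and the switch for each fixed partition is uniformly random. So with probability $1-O(n^42^{-n})$, no switch is fragile.

It remains to show that a non-fragile graph $F$ has a 2-connected subgraph on at least $n-1$ vertices. If $F$ is not 2-connected, then some $F-z$ splits into two nonempty parts with no edges between them. One part must be a single vertex $y$, so $y$ has no neighbor other than $z$. If $F-y$ is not 2-connected either, then in the same way we find vertices $y'$ and $z'$ of $F-y$ such that $y'$ has no neighbor in $F-y$ other than $z'$. The sets $\{y,y'\}$ and $V(F)\setminus\{y,y',z,z'\}$ then show that $F$ is fragile, a contradiction. ∎

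*Proof of Theorem 1.2.* The statement about $T_{h-2}$ is Lemma 4.2. For the other statement, let $L=2^{\binom{h-2}2}$. Adding to any graph on $h-2$ vertices first an isolated vertex and then a universal vertex gives a member of $\mathcal N_h$. Hence $|\mathcal N_h|\ge L$, and it suffices to show that at most $2^{-\Omega(h)}L$ members fail to be $h$-hard.

By Lemma 2.2(1), at the cost of a factor of two, we need only count the graphs $H$ having a vertex $v$ of degree at most one such that $H-v$ is a join. There are at most $h^2$ choices for $v$ and its neighborhood.

If $H-v$ has no universal vertex, then its complement is disconnected and has no isolated vertex, so it is fragile. By (1), the number of such graphs $H$ is
$$O\Big(h^64^{-h}2^{\binom{h-1}2}\Big)=O(h^62^{-h})\,L.$$

Otherwise, let $b$ be universal in $H-v$, and let $A=H-\{b,v\}$. If $v$ has degree one and $A$ is robust, then $H$ is $h$-hard by Lemma 4.3. If $v$ is isolated and $\overline A$ is robust, then the same lemma applies to $\overline H$ with the roles of $b$ and $v$ exchanged. By Proposition 4.4, at most $h^32^{-\Omega(h)}L$ graphs remain. ∎
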